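\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nq}{\mathcal{N}^{\mathrm{qp}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bJ}{\mathbb{J}}
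\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\dG}{d\Gamma}
\newcommand{\Bog}{\mathrm{Bog}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Bogoliubov Time Evolution of a Dense Bose Gas:\\ Sharp Volume Threshold and Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons at density $\rho$ in a volume $\Lambda=N/\rho$, with a fixed pair potential and coupling constant $1/\rho$. Bogoliubov theory is known to approximate their time evolution in norm when $\Lambda^3\ll\rho$. Our first main result determines the true range. For product states, and more generally for states whose excitations are spread over the gas, the error is at most of order $\sqrt{\Lambda/\rho}$. For product states and smooth repulsive potentials we prove a matching lower bound, so that norm convergence holds if and only if $\Lambda/\rho\to0$. Our second main result shows that Bogoliubov theory remains correct beyond this threshold when the error is measured per unit volume. Without any restriction on $\Lambda$, the true evolution contains only $O(1/\rho)$ quasiparticles per unit volume relative to the Bogoliubov evolution. This gives the depletion of the condensate to leading order and, for periodic data, the local fluctuations, with the thermodynamic limit taken before the limit of high density. The proof rests on an energy functional modulated around the time-dependent quasi-free state.
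\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 35Q55, 81V70, 82C10

\section{Introduction}

The Hartree equation describes a weakly interacting Bose gas at the level of reduced density matrices, see, e.g., \cite{Hepp,RS,Pickl}. To approximate the wave function itself one must include the pairs that are scattered out of the condensate. This is the purpose of Bogoliubov's theory \cite{Bog}. Its validity in $L^2$-norm is well understood when the volume of the gas is of order one \cite{GMM,LNS,NN,BPPS}.

Less is known when the volume $\Lambda$ and the density $\rho$ are both large and the coupling constant is $1/\rho$. This scaling was used for the excitation spectrum in \cite{DN} and for the dynamics in \cite{DFPP}, where taking $\Lambda\to\infty$ before $\rho\to\infty$ is singled out as an open problem. Petrat, Pickl and Soffer \cite[Theorem~2.2]{PPS} derived the Bogoliubov time evolution with a norm error of order $\sqrt{\Lambda^3/\rho}$. To our knowledge this is still the best bound, and the condition $\Lambda^3\ll\rho$ also appears in the recent work \cite{LPS} on the Bose polaron. For the Hartree approximation, Ferretti and Koskinen \cite{FK} and Ferretti \cite{Fer} have reached the iterated limit on the torus, starting from approximately coherent states. They do not treat the dynamics of the fluctuations. Related results are the volume-independent Hartree approximation for fermions \cite{FPS} and the local mean-field bounds for lattice bosons \cite{LRZ}.

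Our first main result is that, for product initial states, the norm error is of order $\min\{1,\sqrt{\Lambda/\rho}\}$, from above and from below. The reason is simple to describe. Bogoliubov theory neglects a cubic term with prefactor $\rho^{-1/2}$, and there are about $\Lambda$ excitations. A bound on the cubic term by the total number of excitations gives $\rho^{-1/2}\Lambda^{3/2}$. But the excitations are spread out, and the contributions of different regions add in square, which gives $\rho^{-1/2}\Lambda^{1/2}$. The cubic term really does create triples of quasiparticles at this rate, and so the approximation fails once $\Lambda$ is comparable to $\rho$.

Our second main result concerns all volumes. We count the quasiparticles that the true state contains relative to the Bogoliubov state, and show that their expected number is at most $C\Lambda/\rho$. For $\Lambda\ll\rho$ this is again a norm approximation. For larger $\Lambda$ it says that the Bogoliubov state is accurate in all but a small fraction of the volume. We can therefore send $\Lambda\to\infty$ at fixed $\rho$.

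We use the excitation map and its generator from \cite{LNSS,LNS}. Conjugating by a Bogoliubov transformation, and controlling the cubic term by the positive quartic term in a Gronwall argument for the energy, are ideas from the Gross--Pitaevskii regime \cite{BOS,BS}. Energy estimates also enter \cite{FK}. The additional step here is to cancel the full Bogoliubov contribution to the energy, which is of order $\Lambda$, and to bound what remains by local particle numbers. For this we use norms modeled on the interaction norms of quantum lattice systems.

Section~\ref{sec:main} contains the results. In Section~\ref{sec:rem} we estimate the terms that Bogoliubov theory neglects. Section~\ref{sec:local} introduces local polynomials, and Section~\ref{sec:energy} contains the energy estimate, Lemma~\ref{lem:energy}. The theorems are proved in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:main}

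\subsection{The Excitations and Their Effective Dynamics}

Let $\cD$ be either $\R^3$ or the cubic torus of volume $\Lambda$. Throughout, $N\ge2$, $\Lambda\ge1$ and $\rho=N/\Lambda\ge1$. For a real even $v\in L^1(\cD)\cap L^\infty(\cD)$ we consider
\[
H_N=-\sum_{j=1}^N\Delta_j+\frac1\rho\sum_{j<k}v(x_j-x_k),\qquad \Psi_t=e^{-itH_N}\Psi_0,
\]
where $\Psi_0\in L^2(\cD^N)$ is symmetric and normalized. The condensate is a solution of the Hartree equation with $\|u_t\|_2^2=\Lambda$:
\begin{equation}\label{hartree}
i\partial_tu_t=h_tu_t,\qquad h_t=-\Delta+\big(1-\tfrac1N\big)(w_t-\mu_t),\qquad w_t=v*|u_t|^2,\qquad \mu_t=\frac1{2\Lambda}\int w_t|u_t|^2 .
\end{equation}
We put $\varphi_t=\Lambda^{-1/2}u_t$, $p_t=|\varphi_t\ra\la\varphi_t|$ and $q_t=1-p_t$. In terms of $\varphi_t$, \eqref{hartree} is the equation used in \cite{PPS}.

Let $\cF$ be the bosonic Fock space over $L^2(\cD)$, with vacuum $\Omega$, number operator $\cN$, and annihilation operators $a_x$. We write $\cF^{\le N}$ for the subspace $\cN\le N$. The decomposition
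\[
\Psi_t=\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\Phi_t^{(k)}
\]
of \cite{LNSS} identifies $\Psi_t$ unitarily with a vector $\Phi_t\in\cF^{\le N}\cap\cF(\varphi_t^\perp)$. The Bogoliubov Hamiltonian is
\[
\bH_t=\dG(h_t+K_1)+\frac12\iint\big(K_2(x,y)a_x^*a_y^*+\hc\big)\,dx\,dy .
\]
Here $K_1=q_t\widetilde K_1q_t$ and $K_2=(q_t\otimes q_t)\widetilde K_2$, with
\[
\widetilde K_1(x,y)=u_t(x)v(x-y)\overline{u_t(y)},\qquad \widetilde K_2(x,y)=u_t(x)v(x-y)u_t(y).
\]
Its propagator $\bU_t$ is a Bogoliubov transformation on $\cF$ and maps $\cF(\varphi_0^\perp)$ to $\cF(\varphi_t^\perp)$, see \cite{LNS,BPPS}. For $\chi_0\in\cF(\varphi_0^\perp)$ we set
\[
\chi_t=\bU_t\chi_0,\qquad \Psi_t^\Bog=\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\chi_t^{(k)} .
\]
By \emph{product data} we mean $\Psi_0=\varphi_0^{\otimes N}$ and $\chi_0=\Omega$.

Fix an even $\theta\in C_c^\infty(\R^3)$ whose integer translates sum to one, and define the modulation norms
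\[
\|f\|_{p,s}=\sum_{m\in\mathbb Z^3}(1+|m|)^s\,\|\theta(-i\nabla-m)f\|_p,\qquad \|f\|_X=\|f\|_{\infty,0}.
\]
The norm of $X$ is a mild strengthening of the supremum norm:
\begin{equation}\label{X}
\|f\|_\infty\le\|f\|_X\le C\min\big\{\|\hat f\|_1,\ \|f\|_{W^{4,\infty}}\big\}.
\end{equation}
On the torus, $\|\hat f\|_1$ is the sum of the moduli of the Fourier coefficients.

\begin{definition}
Let $\bT$ be a Bogoliubov transformation, that is, a unitary on $\cF$ with $\bT^*a_x\bT=(Ua+Va^*)_x:=\int(U(x,y)a_y+V(x,y)a_y^*)\,dy$. We call $\bT$ \emph{$M$-regular} if
\[
\|V\|_\op+\|V\|_{L^2\to X}+\Lambda^{-1/2}\|V\|_\HS\le M .
\]
\end{definition}

The state $\bT\Omega$ then has $O(\Lambda)$ particles and bounded density. The identity is regular. On the torus, so is any $\bT$ for which $V$ is convolution with a function bounded in $L^1\cap L^2$.

Constants $c,C>0$ may depend on $T$, on $v$, and on the numbers $M,M_n$ in the hypotheses. They never depend on $\Lambda$, $\rho$ or $t\in[0,T]$.

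\subsection{Norm Convergence and Its Breakdown}

\begin{theorem}\label{thm:upper}
Suppose that $\sup_{0\le t\le T}\|u_t\|_X\le M$. Let $\chi_0=\bT\xi\in\cF(\varphi_0^\perp)$, where $\bT$ is $M$-regular, $\|\xi\|=1$ and $\kappa:=\|(\cN+1)^2\xi\|^{1/2}<\infty$. Then for $0\le t\le T$,
\begin{equation}\label{upper}
\|\Psi_t-\Psi_t^\Bog\|\le\|\Psi_0-\Psi_0^\Bog\|+C\sqrt{\frac{\kappa\Lambda+\kappa^3}{\rho}} ,
\end{equation}
where $C$ depends only on $T$, $M$ and $\|v\|_1+\|v\|_\infty$. In particular, for product data the error is at most $C\sqrt{\Lambda/\rho}$.
\end{theorem}

The remaining results are for smooth repulsive interactions.

\begin{assumption}\label{ass}
The potential is a fixed even function in $C_c^\infty(\R^3)$, periodized if $\cD$ is the torus, with $v\ge0$ and $v(0)>0$. Moreover, $\sup_{0\le t\le T}\|u_t\|_\infty\le M$, and
\begin{equation}\label{u0}
\|u_0\|_{W^{n,\infty}}+\Lambda^{-1}\|u_0\|_{W^{n,1}}\le M_n\qquad\text{for all }n\in\mathbb N .
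\end{equation}
\end{assumption}

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass} hold and take product data. There are $c,R_0>0$ such that for all $\Lambda,\rho\ge R_0$,
\[
\sup_{0\le t\le T}\ \inf_{\vartheta\in\R}\|\Psi_t-e^{i\vartheta}\Psi_t^\Bog\|\ge c\min\Big\{1,\sqrt{\Lambda/\rho}\Big\}.
\]
\end{theorem}

Both proofs are in Section~\ref{sec:proofs}.

\begin{remark}\label{rem:norm}
~
\begin{itemize}
\item[(a)] Assumption~\ref{ass} implies $\|u_t\|_X\le C$, by Lemma~\ref{lem:kernels}. In the setting of Theorem~\ref{thm:lower}, as $\rho\to\infty$, the norm approximation therefore holds uniformly on $[0,T]$ if and only if $\Lambda/\rho\to0$.
\item[(b)] The moment condition of \cite{PPS} corresponds to $\bT=1$ and $\kappa\le C\Lambda$, and then \eqref{upper} gives the rate $\sqrt{\Lambda^3/\rho}$ found there. We gain when most excitations are spread out, that is, created by $\bT$. Initial data of the form $\bT\xi$ are also used in \cite{LPS}.
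\item[(c)] The hypothesis on the condensate in \cite{PPS} is $\|u_t\|_\infty\le M$. For rough $v$ ours is somewhat stronger. Under the weaker hypothesis our proof gives \eqref{upper} with $\kappa\Lambda^2$ in place of $\kappa\Lambda$. This still contains the rate of \cite{PPS}, and covers $\Lambda^2\ll\rho$ for product data.
\item[(d)] If $\|u_0\|_X\le C$, a contraction argument based on \eqref{mod} below bounds $\|u_t\|_X$ up to a time independent of $\Lambda$ and $\rho$. On $\R^3$, the bound on $\|u_t\|_\infty$ holds for every $T$ for the data of \cite{DFPP}, see \cite[Remark~2.3(b)]{PPS}. On the torus it holds for every $T$ if $v$ is smooth and $u_0$ is a fixed smooth periodic function. Indeed, conservation of the mass in a period cell bounds all derivatives of $w_t$, and \eqref{Y} below applies.
\end{itemize}
\end{remark}

\subsection{The Thermodynamic Limit}

The operator $\Nq_t=\bU_t\cN\bU_t^*$ counts the quasiparticles relative to $\bU_t\Omega$. It dominates the projection onto the orthogonal complement of this state. Unlike that projection, it is extensive and remains informative for large $\Lambda$.

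\begin{theorem}\label{thm:thermo}
Let Assumption~\ref{ass} hold, let $\Psi_0\in H^1(\cD^N)$, and put
\[
E_0=\Big\la\Phi_0,\Big(\dG(1-\Delta)+\frac1{2\rho}\iint v(x-y)a_x^*a_y^*a_ya_x\Big)\Phi_0\Big\ra .
\]
Then for all $\Lambda\ge1$, $\rho\ge1$ and $0\le t\le T$,
\[
\la\Phi_t,\Nq_t\Phi_t\ra\le C\Big(E_0+\frac\Lambda\rho\Big).
\]
\end{theorem}

For product data $E_0=0$. Let $\gamma_t$ and $\gamma_t^\Bog$ be the one-body density matrices of $\Phi_t$ and $\chi_t$, with traces equal to the expected numbers of excitations. With $\mathcal W(f)=e^{a^*(f)-a(f)}$, let
\[
\delta_t(f)=\big|\la\Phi_t,\mathcal W(f)\Phi_t\ra-\la\chi_t,\mathcal W(f)\chi_t\ra\big|
\]
be the error in the characteristic function of the excitation field.

\begin{corollary}\label{cor}
Let Assumption~\ref{ass} hold and take product data. For all $\Lambda,\rho\ge1$ and $0\le t\le T$ the following hold.
\begin{itemize}
\item[(a)] $\operatorname{Tr}|\gamma_t-\gamma_t^\Bog|\le C\Lambda\rho^{-1/2}$. In particular, the fraction of particles outside the condensate is $N^{-1}\operatorname{Tr}\gamma_t^\Bog+O(\rho^{-3/2})=O(\rho^{-1})$.
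\item[(b)] If the $f_j$ are orthogonal and $\|f_j\|_2\le1$, then $\sum_j\delta_t(f_j)^2\le C\Lambda/\rho$.
\item[(c)] Let $\cD$ be the torus and let $u_0$ be $\ell\mathbb Z^3$-periodic, with $\Lambda^{1/3}\in\ell\mathbb N$. If $\|f\|_2\le1$ and $f$ is supported in a cube of side $L\ge\ell$, then $\delta_t(f)\le CL^{3/2}\rho^{-1/2}$.
\end{itemize}
\end{corollary}

The proofs are again in Section~\ref{sec:proofs}.

\begin{remark}
~
\begin{itemize}
\item[(a)] The bound $O(\rho^{-1})$ on the depletion was proved in \cite{PPS} for $\Lambda\le\rho^{1-\varepsilon}$. Corollary~\ref{cor}(a) holds for every volume and also identifies the leading term.
\item[(b)] The order $\Lambda/\rho$ in Theorem~\ref{thm:thermo} is optimal for $R_0\le\Lambda\le\rho$, by \eqref{dlower} below.
\item[(c)] For non-periodic $u_0$ and $\Lambda\gtrsim\rho$, Corollary~\ref{cor}(b) controls most regions of the gas, but not a prescribed one. We have not proved a volume-independent bound at every point in this case. Localizing our energy produces a flux term that the energy itself does not control.
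\end{itemize}
\end{remark}

\section{The Remainder of the Bogoliubov Approximation}\label{sec:rem}

From now on $\eps=\rho^{-1/2}$, and we often omit the index $t$.

\subsection{The Generator of the Excitation Dynamics}

Write an operator on $\cF$ as $P=\sum_jP^{(j)}$, where $P^{(j)}$ changes the particle number by $j$. Define
\[
\widehat P=P^{(0)}+\sum_{j\ge1}\big(P^{(j)}f_j(\cN)+f_j(\cN)P^{(-j)}\big),\qquad f_j(n)=\prod_{i=0}^{j-1}\Big(1-\frac{n+i}N\Big)_+^{1/2}.
\]
The operator $\widehat P$ commutes with the projection onto $\cF^{\le N}$. With $c_x=(qa)_x=a_x-\varphi(x)a(\varphi)$, let
\begin{align*}
\bA&=\iint v(x-y)u(x)\,c_x^*c_y^*c_y+\hc, & \bB&=\frac12\iint v(x-y)\,c_x^*c_y^*c_yc_x,\\
\bG&=-a^*(qw\varphi)\,\cN+\hc, & \bJ&=(\cN-1)\,\dG\big(q(\mu-w)q\big)-\cN\,\dG(K_1).
\end{align*}
The following is the computation of \cite{LNS}, arranged for our purposes.

\begin{lemma}\label{lem:gen}
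We have $i\partial_t\Phi_t=\cL_t\Phi_t$, where
\[
\cL=\widehat\bH+\eps\widehat\bA+\eps^2\bB+N^{-1/2}\widehat\bG+N^{-1}\bJ .
\]
\end{lemma}

\begin{proof}
We have $H_N=\sum_jh_j+\sum_{j<k}W(x_j,x_k)$ with
\[
W(x,y)=\rho^{-1}v(x-y)-N^{-1}\big(w(x)+w(y)-2\mu\big),\qquad \int W(x,y)|\varphi(y)|^2\,dy=0 .
\]
The flow of $h_t$ maps $\varphi_0$ to $\varphi_t$, so $\sum_jh_j$ acts on the excitations as $\dG(h)$. Insert $a_x=\varphi(x)a(\varphi)+c_x$ into $\frac12\iint Wa_x^*a_y^*a_ya_x$. Terms with two condensate operators at the same point vanish. In the others we use $\int\overline{\varphi(x)}c_x\,dx=0$ and the fact that $a(\varphi)$ acts as $\sqrt{N-\cN}$. The terms with two factors $c,c^*$ give $\widehat\bH-\dG(h)-N^{-1}\cN\dG(K_1)$. Those with three give $\eps\widehat\bA+N^{-1/2}\widehat\bG$. Those with four give $\eps^2\bB$ and the first term of $N^{-1}\bJ$.
\end{proof}

The symbols $r$ and $r'$ will denote functions, changing from term to term, such that
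\begin{equation}\label{r}
|r(n)|\le C(n+\Lambda)/N,\qquad |r'(n)|\le C/N .
\end{equation}
For instance, $\widehat P-P$ is a sum of terms $P^{(j)}r(\cN)$ with $j\ne0$.

\begin{lemma}\label{lem:comm}
Let $P=P^{(j)}$ and $Q=Q^{(k)}$ with $|j|,|k|\le2$. On $\cF^{\le N}$,
\[
[\widehat P,\widehat Q]=[P,Q]\big(1+r(\cN)\big)+QP\,r'(\cN),
\]
and $r'=0$ unless $jk<0$.
\end{lemma}

\begin{proof}
Adjoin one mode with annihilation operator $\sqrt N\,b$, and identify $\cF^{\le N}$ with the subspace of total particle number $N$. Then $\widehat P=Pb^{(j)}$, where $b^{(j)}=b^j$ for $j\ge0$ and $b^{(j)}=(b^*)^{-j}$ for $j<0$. Hence
\[
[\widehat P,\widehat Q]=[P,Q]\,b^{(j)}b^{(k)}+QP\,[b^{(j)},b^{(k)}].
\]
On the sector $\cN=n$, each factor $b$ or $b^*$ contributes a number $((N-n+i)_+/N)^{1/2}$ with $|i|\le4$. This number is bounded and within $(n+4)/N$ of one. Finally, $[b,b^*]=1/N$.
\end{proof}

\subsection{Quadratic Operators and the Bogoliubov Flow}

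All polynomials below change $\cN$ by a bounded amount. For such an operator, a bound $F(n)$ on its norm on the $n$-particle sector implies $\|P\xi\|\le C\|F(\cN)\xi\|$. We use this without further comment.

We call $Q=z+\dG(m)+\iint(k_+(x,y)a_x^*a_y^*+k_-(x,y)a_xa_y)$, with symmetric kernels $k_\pm$, \emph{tame} if
\[
\|m\|_\op+\|k_\pm\|_\op\le C,\qquad |z|+\|k_\pm\|_\HS^2\le C\Lambda .
\]
Cauchy--Schwarz in $x$ and the identity $\|a^*(f)\xi\|^2=\|a(f)\xi\|^2+\|f\|_2^2\|\xi\|^2$ give
\begin{equation}\label{pair}
\Big|\Big\la\zeta,\iint k_+a_x^*a_y^*\,\xi\Big\ra\Big|\le C\|\cN^{1/2}\zeta\|\,\|(\cN+\Lambda)^{1/2}\xi\| .
\end{equation}
Consequently
\begin{equation}\label{tame}
\|(Q-z)\xi\|\le C\|(\cN+1)^{1/2}(\cN+\Lambda)^{1/2}\xi\|,\qquad \|Q\xi\|\le C\|(\cN+\Lambda)\xi\| .
\end{equation}
Commutators of tame operators are tame. So are their conjugates by a regular $\bT$ or its inverse, since $\|U\|_\op^2=1+\|V\|_\op^2$. In particular,
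\begin{equation}\label{moments}
\|(\cN+\Lambda)^k\bT^{\pm1}\xi\|\le C\|(\cN+\Lambda)^k\xi\|,\qquad k=1,2 .
\end{equation}

We need the following standard properties of the modulation norms, for $p\in\{1,\infty\}$, integers $s\ge0$ and $|t|\le T$:
\begin{equation}\label{mod}
\begin{gathered}
\|fg\|_{p,s}\le C\|f\|_{\infty,s}\|g\|_{p,s},\qquad \|e^{it\Delta}f\|_{p,s}\le C\|f\|_{p,s},\\
c\|f\|_{W^{s,p}}\le\|f\|_{p,s}\le C\|f\|_{W^{s+4,p}} .
\end{gathered}
\end{equation}
The first holds because Fourier supports add under multiplication. The second, see \cite{BGOR}, holds because Galilean invariance makes the $L^1$-norm of the kernel of $e^{it\Delta}$, cut off smoothly near the frequency $m$, independent of $m$. The third is Bernstein's inequality on each frequency block. Periodizing the kernels shows that the constants are uniform on the torus.

Let $Y(t,s)$ be the propagator of $h_t$. By \eqref{mod} and the Dyson series,
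\begin{equation}\label{Y}
\sup_{\tau\le T}\|w_\tau\|_{\infty,n}\le C\quad\Longrightarrow\quad\|Y(t,s)f\|_{p,n}\le C\|f\|_{p,n}.
\end{equation}

\begin{lemma}\label{lem:flow}
If $\sup_{t\le T}\|u_t\|_X\le M$ and $\bT$ is $M$-regular, then $\bU_t\bT$ is $C$-regular.
\end{lemma}

\begin{proof}
The coefficients of $\bU_t\bT$ satisfy
\begin{equation}\label{UV}
i\dot U=(h+K_1)U+K_2\overline V,\qquad i\dot V=(h+K_1)V+K_2\overline U .
\end{equation}
Since $\|K_i\|_\op\le M^2\|v\|_1$ and $\|K_i\|_\HS\le M\|v\|_2\sqrt\Lambda$, Duhamel's formula and Gronwall's lemma give the operator and Hilbert--Schmidt bounds. Next, $\|w\|_X\le C\|v\|_1M^2$, so $Y$ is bounded on $X$. By \eqref{X} we have $\|v*f\|_X\le C\|v\|_2\|f\|_2$. Together with \eqref{mod} and $\|\varphi\|_X\le M$, this shows $\|K_i\|_{L^2\to X}\le C$. The remaining bound follows from
\[
V_t=Y(t,0)V_0-i\int_0^tY(t,s)\big(K_1V_s+K_2\overline U_s\big)\,ds .\qedhere
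\]
\end{proof}

\subsection{Estimating the Cubic and Quartic Terms}

The next lemma is where the bounded density of the excitations is used. The important point is that $\Lambda$, and not $\Lambda^2$, is added to $\cN^2$.

\begin{lemma}\label{lem:cubic}
Let $\|u\|_X\le M$, let $\bT$ be $C$-regular, and write $\widetilde P=\bT^*P\bT$. Then
\[
\|\widetilde\bB\xi\|\le C\|(\cN^2+\Lambda)\xi\|,\qquad \|\widetilde{\bA^{(\pm1)}}\xi\|\le C\|(\cN+1)^{1/2}(\cN^2+\Lambda)^{1/2}\xi\| .
\]
\end{lemma}

\begin{proof}
Write $\widetilde c_x=\alpha_x+\beta_x^*$, with the annihilation operators $\alpha_x=(qUa)_x$ and $\beta_x=(\overline{qV}a)_x$. Regularity gives three facts.
\begin{itemize}
\item $\int(\|\alpha_x\eta\|^2+\|\beta_x\eta\|^2)\,dx\le C\|\cN^{1/2}\eta\|^2$.
\item The function $\varrho(x)=[\beta_x,\beta_x^*]$ satisfies $\|\varrho\|_\infty\le\|qV\|^2_{L^2\to L^\infty}\le C$ and $\int\varrho\le C\Lambda$.
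\item The kernels $[\alpha_x,\beta_y^*]$ and $[\beta_x,\beta_y^*]$ have $L^2$-norm at most $C\sqrt\Lambda$.
\end{itemize}
Let $\omega\ge0$ be bounded in $L^1\cap L^\infty$. We claim that
\begin{equation}\label{key}
\iint\omega(x-y)\|\widetilde c_x\widetilde c_y\xi\|^2\,dx\,dy\le C\|(\cN^2+\Lambda)^{1/2}\xi\|^2 .
\end{equation}
For every $\eta$,
\begin{equation}\label{cx}
\|\widetilde c_x\eta\|^2\le2\|\alpha_x\eta\|^2+2\|\beta_x\eta\|^2+2\varrho(x)\|\eta\|^2 .
\end{equation}
It follows that
\[
\int\|\widetilde c_y\eta\|^2dy\le C\|(\cN+\Lambda)^{1/2}\eta\|^2,\qquad \int\omega(x-y)\|\widetilde c_y\eta\|^2dy\le C\|(\cN+1)^{1/2}\eta\|^2 .
\]
Now use \eqref{cx} with $\eta=\widetilde c_y\xi$. The $\varrho$ term contributes at most $C\|(\cN+\Lambda)^{1/2}\xi\|^2$. In the other two terms, commute $\alpha_x$ or $\beta_x$ through $\widetilde c_y$. The commutators contribute at most $C\Lambda\|\xi\|^2$. What is left is bounded by
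\[
C\int\big(\|(\cN+1)^{1/2}\alpha_x\xi\|^2+\|(\cN+1)^{1/2}\beta_x\xi\|^2\big)dx\le C\|\cN\xi\|^2 .
\]
This proves \eqref{key}. The bound on $\widetilde\bB$ follows by taking $\omega=|v|$, applying Cauchy--Schwarz, and restricting to sectors.

For the cubic term let $D_x=\int v(x-y)c_y^*c_y\,dy$. Normal ordering gives
\[
\int D_x^2\,dx\le\iint(v*v)(y-z)\,c_y^*c_z^*c_zc_y+\|v\|_2^2\,\cN .
\]
So \eqref{key} and \eqref{tame} yield $\int\|\widetilde D_x\xi\|^2dx\le C\|(\cN^2+\Lambda)^{1/2}\xi\|^2$. We have
\[
\widetilde{\bA^{(1)}}=\int u(x)\big(\alpha_x^*\widetilde D_x+\widetilde D_x\beta_x+[\beta_x,\widetilde D_x]\big)dx .
\]
The last term equals $\int(g_1(y)\widetilde c_y+g_2(y)\widetilde c_y^{\,*})\,dy$, where $g_i(y)=\int u(x)v(x-y)m_i(x,y)\,dx$, $m_1=[\beta_x,\alpha_y^*]$ and $m_2=[\beta_x,\beta_y^*]$. Thus $\|g_i\|_2\le M\|v\|_2\|m_i\|_2\le C\sqrt\Lambda$. Cauchy--Schwarz in $x$ for the first two terms now gives
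\begin{align*}
|\la\zeta,\widetilde{\bA^{(1)}}\xi\ra|\le{}& C\|\cN^{1/2}\zeta\|\,\|(\cN^2+\Lambda)^{1/2}\xi\|\\
&+C\|(\cN^2+\Lambda)^{1/2}\zeta\|\,\|(\cN+1)^{1/2}\xi\| .
\end{align*}
Restricting to sectors proves the bound for this operator and for its adjoint.
\end{proof}

Let $\cR_t=\cL_t-\bH_t$, regarded as a symmetric operator on $\cF$. Its odd part is $\cR^{\rm odd}=\eps\widehat\bA+N^{-1/2}\widehat\bG$, and we call the rest $\cR^{\rm even}$. We also set
\[
\cM=(\cN+\Lambda)^2/N .
\]

\begin{lemma}\label{lem:rem}
Let $u_t$, $\bT$, $\xi$ and $\kappa$ be as in Theorem~\ref{thm:upper}, except that $\bT\xi$ need not lie in $\cF(\varphi_0^\perp)$. With $\sigma^2=(\kappa\Lambda+\kappa^3)/\rho$,
\[
\|\cR_t^{\rm odd}\bU_t\bT\xi\|\le C\sigma,\qquad\|\cR_t^{\rm even}\bU_t\bT\xi\|\le C\sigma^2 .
\]
\end{lemma}

\begin{proof}
Put $\chi=\bU_t\bT\xi$, and note that $\kappa\ge1$. Move the bounded factors $f_1$ in $\widehat\bA$ and $\widehat\bG$ to the left. Lemmas~\ref{lem:flow} and~\ref{lem:cubic} give $\eps\|\widehat\bA\chi\|\le C\sigma$ and $\eps^2\|\bB\chi\|\le C(\kappa^2+\Lambda)/\rho\le C\sigma^2$. Since $\|qw\varphi\|_2\le C$ and the conjugate of $\cN$ is tame,
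\[
N^{-1/2}\|\widehat\bG\chi\|\le CN^{-1/2}\|(\cN+1)^{1/2}(\cN+\Lambda)\xi\|\le CN^{-1/2}\kappa^{1/2}(\kappa+\Lambda)\le C\sigma .
\]
Finally, by \eqref{tame} and \eqref{moments},
\[
\|(\widehat\bH-\bH)\chi\|+N^{-1}\|\bJ\chi\|\le C\|\cM\chi\|\le C(\kappa+\Lambda)^2/N\le C\sigma^2 .\qedhere
\]
\end{proof}

\section{Beyond the Norm Approximation}

In Sections~\ref{sec:local} and~\ref{sec:energy}, Assumption~\ref{ass} is in force.

\subsection{Local Polynomials}\label{sec:local}

We write $k\in\cK$ if, for every derivative $\partial^\alpha$ in $(x,y)$,
\[
\sup_x\int|\partial^\alpha k|\,dy+\sup_y\int|\partial^\alpha k|\,dx+\frac1\Lambda\iint|\partial^\alpha k|\le C_\alpha ,
\]
with constants independent of $\Lambda$, $\rho$ and $t$. Such kernels satisfy $\|k\|_\op\le C$ and $\|k\|_\HS^2\le C\Lambda$. The class is closed under composition, transposition, complex conjugation and differentiation. It is also closed under multiplication by functions with bounded derivatives of all orders. Define
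\[
\bV_t=\bU_t\,\Gamma(Y(t,0))^*,\qquad\text{so that}\qquad\Nq_t=\bV_t\cN\bV_t^* .
\]

\begin{lemma}\label{lem:kernels}
The functions $u_t$ and $\dot u_t$ satisfy bounds of the form \eqref{u0}. The kernels $p_t$, $K_1$, $K_2$ and their time derivatives belong to $\cK$. The class $\cK$ is invariant under left and right multiplication by $Y(t,s)$ and $\overline{Y(t,s)}$. Both $\bV_t^*a\bV_t$ and $\bV_ta\bV_t^*$ have the form $(1+k)a+la^*$ with $k,l\in\cK$.
\end{lemma}

\begin{proof}
Since $v$ is smooth and $u_t$ is bounded, all derivatives of $w_t$ are bounded. By \eqref{mod} and \eqref{Y}, $Y(t,s)$ is bounded from $W^{n+4,p}$ to $W^{n,p}$ for $p=1,\infty$. The first two claims follow from this and \eqref{hartree}.

Let $k\in\cK$. The second and third seminorms of $Yk$ are controlled by applying the case $p=1$ to $\partial_y^\alpha k(\cdot,y)$. The first is controlled by duality, by applying the case $p=\infty$ to $\int\partial_y^\alpha k(\cdot,y)f(y)\,dy$ with $\|f\|_\infty\le1$. Transposition and conjugation give the other products.

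Put $\mathsf Y=\operatorname{diag}(Y,\overline Y)$ and
\[
\mathsf K_t(s)=\mathsf Y(t,s)\begin{pmatrix}K_1(s)&K_2(s)\\-\overline{K_2(s)}&-\overline{K_1(s)}\end{pmatrix}\mathsf Y(s,t).
\]
The entries of this matrix are in $\cK$. By \eqref{UV}, the matrix by which $\bV_t$ acts on $(a,a^*)$ is
\[
1+\sum_{n\ge1}(-i)^n\int_{0<s_n<\dots<s_1<t}\mathsf K_t(s_1)\cdots\mathsf K_t(s_n)\,ds .
\]
Derivatives of the kernel of a product fall only on its first and last factor. The $n$-th term therefore has seminorms at most $C_\alpha C^n/n!$, and the series converges in $\cK$. The inverse transformation has coefficients $1+k^*$ and $-l^T$.
\end{proof}

Partition $\cD$ into congruent cubes $I$, with side length of order one and so small that $v(x-y)\ge c$ for $x,y\in I$. Set
\[
n_I=\dG(1_I),\qquad\cS=\Lambda+\sum_In_I^2 .
\]
For a bounded operator $G:L^2(\cD^k)\to L^2(\cD^j)$, where $d=j+k\ge1$, consider the monomial of degree $d$
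\[
\Op(G)=\int G(x;y)\,a^*_{x_1}\cdots a^*_{x_j}a_{y_1}\cdots a_{y_k}\,dx\,dy .
\]
For a tuple $\bI=(I_1,\dots,I_d)$ of cubes, let $G_\bI$ be $G$ with its $i$-th variable restricted to $I_i$ for every $i$.

\begin{definition}
The monomial $\Op(G)$ is \emph{local} if $\sum_{\bI:\,I_i=I}\|G_\bI\|_\op\le C$ for all $i$ and $I$. It is \emph{extensive} if in addition $\sum_\bI\|G_\bI\|_\op\le C\Lambda$. A local (extensive) polynomial is a sum of boundedly many local (extensive) monomials and a constant of size $O(\Lambda)$.
\end{definition}

By Sobolev's inequality on each cube, $\sum_I\sup_I|u|\le C\Lambda$. For the same reason, a kernel in $\cK$ defines an extensive monomial of each of the types $a^*a$, $a^*a^*$ and $aa$.

\begin{lemma}\label{lem:local}
The polynomials $\bA$, $\dot\bA$ and $\dot\bB$ are extensive, and $\bB$ is local. Moreover, let $P$ be a polynomial of degree at most four.
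\begin{itemize}
\item[(a)] If $P$ is local and $Q$ is quadratic with kernels in $\cK$, then $[P,Q]$, $\bV^*P\bV-P$ and $\bV P\bV^*-P$ are extensive. Their degree is at most that of $P$, and they are odd if $P$ is odd.
\item[(b)] If $P$ is extensive, then $|\la\zeta,P\xi\ra|\le C\|\cS^{1/2}\zeta\|\|\cS^{1/2}\xi\|$. If its degree is at most three, either one of the two factors $\cS$ may be replaced by $\cN+\Lambda$.
\item[(c)] If $P$ is extensive and odd, then $|\la\xi,P\xi\ra|\le C\|(\Nq)^{1/2}\xi\|\,\|\cS^{1/2}\xi\|$.
\item[(d)] If $P$ is extensive and $\eta$ has at most three particles, then $\|(P-\la\Omega,P\Omega\ra)\eta\|\le C\sqrt\Lambda\|\eta\|$.
\end{itemize}
\end{lemma}

Part (c) is the source of smallness in Theorem~\ref{thm:thermo}. It contains $\Nq$ with no additive constant, because an odd polynomial has no constant term after normal ordering.

\begin{proof}
By a contraction of $G$ with $G'$ we mean a composition $(G'\otimes1)(1\otimes G)$ along at least one variable. Each block of a contraction has norm at most the sum, over the cubes of the contracted variables, of the products of the block norms. Summing first over the free cubes of one factor and then over those of the other, we see that the contraction of a local with an extensive operator is extensive. If no variable remains, it is a number of size $O(\Lambda)$.

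With $a$ in place of $c$, the polynomial $\bB$ is local and $\bA$ is extensive, because $v$ has compact support. Replacing $a$ by $c=(1-p)a$, or differentiating, adds contractions with $p,\dot p\in\cK$ or replaces $u$ by $\dot u$. This proves the first assertion.

For (a), substitute $a\mapsto(1+k)a+la^*$ and normal order. Every term other than $P$ arises from a monomial of $P$ by at least one, and boundedly many, contractions with kernels in $\cK$. For example, an outgoing and an incoming variable of $G$ can only become linked through $l$ and $\overline l$. This is a contraction with $l$ in one variable, followed by a contraction with $\overline l$ in two. The commutator $[P,Q]$ also consists of contractions. This proves (a).

Let $n_\bI$ count the particles in the union of the cubes of $\bI$. The operator $\Op(G_\bI)$ changes $n_\bI$ by $j-k$, and on the subspace $n_\bI=n$ its norm is at most $C\|G_\bI\|(n+1)^{d/2}$. So for $0\le s\le d$,
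\begin{equation}\label{block}
|\la\zeta,\Op(G_\bI)\xi\ra|\le C\|G_\bI\|\,\|(n_\bI+1)^{s/2}\zeta\|\,\|(n_\bI+1)^{(d-s)/2}\xi\| .
\end{equation}
If $j\ge1$, the range of $\Op(G_\bI)$ lies in $n_\bI\ge1$, and the first $n_\bI+1$ may be replaced by $n_\bI$. For extensive $G$,
\[
\sum_\bI\|G_\bI\|\,n_\bI\le C\cN,\qquad\sum_\bI\|G_\bI\|\le C\Lambda,\qquad\sum_\bI\|G_\bI\|(n_\bI+1)^2\le C\cS .
\]
Summing \eqref{block} by Cauchy--Schwarz proves (b). With $s=1$ and $j\ge1$ it also gives $|\la\zeta,\Op(G)\xi\ra|\le C\sqrt\Lambda\|\zeta\|\|\xi\|$ for vectors with at most seven particles. The case $j=0$ follows by taking adjoints, and (d) is proved.

In the same way, $|\la\xi,P\xi\ra|\le C\|\cN^{1/2}\xi\|\|\cS^{1/2}\xi\|$ if $P$ is extensive and odd. Apply this to $\bV^*P\bV$ and $\bV^*\xi$. Since $\cS$ is local, (a) and (b) give $\bV\cS\bV^*\le C\cS$, and (c) follows.
\end{proof}

\subsection{Choice of a Modulated Energy}\label{sec:energy}

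The cubic term can only be controlled with the help of $\eps^2\cS$, and this in turn is controlled by the quartic term in the energy. However, $\bH_t$ contributes an amount of order $\Lambda$ to the energy, while we aim at $\Lambda/\rho$. We therefore replace $\bH_t$ by a positive operator that has the same kinetic part and annihilates $\bU_t\Omega$. For a large constant $\lambda$, let
\[
\bD_t=\bV_t\,\dG(h_t+\lambda)\,\bV_t^*,\qquad\bX_t=\bH_t-\bD_t .
\]
The Laplacians cancel in $\bX$. By Lemma~\ref{lem:kernels}, $\bX+\lambda\cN$ is quadratic with kernels in $\cK$ and a constant term of size $O(\Lambda)$. In particular, $\bX$ and all the $[\bH^{(j)},\bX^{(k)}]$ are tame. Since $\bD_t=\bU_t\,\dG(Y(t,0)^*(h_t+\lambda)Y(t,0))\,\bU_t^*$, we have
\begin{equation}\label{cancel}
\dot\bH-\dot\bX-i[\bH,\bX]=\dot\bD+i[\bH,\bD]=\bV\dG(\dot h)\bV^*\le C\Nq .
\end{equation}
This identity also shows that $\dot\bX$ is tame.

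Write $\la\,\cdot\,\ra$ for the expectation in $\Phi_t$. With a second constant $\lambda'$, define
\[
e(t)=\big\la\cL-\widehat\bX+\lambda'\cM\big\ra,\qquad y(t)=\big\la\Nq+\eps^2\cS+\cM\big\ra .
\]

\begin{lemma}\label{lem:energy}
One can choose $\lambda$ and $\lambda'$, independently of $\Lambda$ and $\rho$, such that for $\Psi_0\in H^2(\cD^N)$,
\[
y(t)\le Ce(t),\qquad\dot e(t)\le Cy(t),\qquad e(0)\le C(E_0+\Lambda/\rho).
\]
\end{lemma}

\begin{proof}
On $\cF^{\le N}$ the operators $\cL-\dG(-\Delta)$ and $\widehat\bX$ are bounded and continuously differentiable in $t$, and $[\dG(\Delta),\widehat\bX]$ is bounded. This justifies the computations below. Recall that $\cN+\Lambda\le2N$ on this space.

\textbf{Three basic estimates.} Let $Q,Q'$ be tame, let $P$ be extensive and odd of degree at most three, and let $F$ be $a(f)$ or $a^*(f)$ with $\|f\|_2\le C$. Let $r,r'$ be as in \eqref{r}. By \eqref{tame}, the expectations of
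\begin{equation}\label{E1}
Qr(\cN),\qquad QQ'r'(\cN),\qquad N^{-1/2}FQ\,r(\cN),\qquad N^{-1/2}Q'FQ\,r'(\cN)
\end{equation}
are $O(\la\cM\ra)$, whatever the order of the factors. Parts (b) and (c) of Lemma~\ref{lem:local}, together with $(\cN+\Lambda)^3/N^2\le2\cM$, give
\begin{equation}\label{E2}
\eps\big(|\la P\ra|+|\la Pr(\cN)\ra|+|\la QPr'(\cN)\ra|\big)\le C\la\eps^2\cS\ra^{1/2}\la\Nq+\cM\ra^{1/2}.
\end{equation}
In the second term we put $\cS^{1/2}$ on the left vector, and in the third on the right one. Finally,
\begin{equation}\label{E3}
N^{-1/2}\big(|\la FQ\ra|+|\la QF\ra|\big)\le C\la\Nq\ra^{1/2}\la\cM\ra^{1/2}.
\end{equation}
To see this, conjugate by $\bU_t$. Then $F$ becomes $a^*(g_1)+a(g_2)$ and $Q$ stays tame, so that
\[
\bU_t^*FQ\,\bU_t=a^*(g_1)\widetilde Q+\widetilde Qa(g_2)+a^*(g_3)+a(g_4),\qquad\|g_i\|_2\le C,
\]
where $\widetilde Q=\bU_t^*Q\,\bU_t$. The expectation of this operator in $\xi=\bU_t^*\Phi_t$ is at most $C\|\cN^{1/2}\xi\|\|(\cN+\Lambda)\xi\|$ in modulus. Now use \eqref{moments}, and take adjoints to treat $QF$.

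\textbf{The lower bound.} We have
\[
\cL-\widehat\bX=\widehat\bD+\eps\widehat\bA+\eps^2\bB+N^{-1/2}\widehat\bG+N^{-1}\bJ .
\]
Since $h\ge-C$, we have $\bD\ge(\lambda-C)\Nq$. The pair terms of $\bD$ are tame, so $|\la\widehat\bD-\bD\ra|\le C_\lambda\la\cM\ra$ by \eqref{E1}. On $\cF(\varphi^\perp)$ we may replace $c_x$ by $a_x$ in the expectation of $\bB$. The positivity of $v$ and the choice of the cubes give $\la\bB\ra\ge c\sum_I\la n_I(n_I-1)\ra$. As $\eps^2(\cN+\Lambda)\le\cM$, this implies
\begin{equation}\label{stab}
\eps^2\la\bB\ra\ge c\la\eps^2\cS\ra-c\la\cM\ra .
\end{equation}
The remaining three terms are bounded by \eqref{E1}--\eqref{E3}, with constants independent of $\lambda$. Young's inequality yields
\[
e\ge(\lambda-C)\la\Nq\ra+\tfrac c2\la\eps^2\cS\ra+(\lambda'-C_\lambda)\la\cM\ra .
\]
We fix first $\lambda$ and then $\lambda'$ large enough, and obtain $y\le Ce$.

At $t=0$ we have $\bV_0=1$. The same estimates then give $e(0)\le CE_0+Cy(0)$. By \eqref{stab} and $\cM\le2\cN+2\Lambda/\rho$, we also have $y(0)\le C(E_0+\Lambda/\rho)$.

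\textbf{The derivative.} By Lemma~\ref{lem:gen},
\[
\dot e=\big\la\dot\cL-\widehat{\dot\bX}-i[\cL,\widehat\bX]\big\ra+\lambda'\big\la i[\cL,\cM]\big\ra .
\]
We go through the five terms of $\cL$ in the first expectation, applying Lemma~\ref{lem:comm} to their homogeneous parts.

The quadratic term, together with $\widehat{\dot\bX}$, gives the expectation of the left side of \eqref{cancel}, up to errors of the first two types in \eqref{E1}. Note that $\dG(h)$ occurs only inside commutators, because $r'=0$ for $j=0$.

The cubic term gives $\eps$ times operators of the forms
\[
\dot\bA^{(j)}(1+r(\cN)),\qquad[\bA^{(j)},\bX^{(k)}](1+r(\cN)),\qquad\bX^{(k)}\bA^{(j)}r'(\cN).
\]
The commutators are extensive and odd by Lemma~\ref{lem:local}(a), so \eqref{E2} applies.

The quartic term gives $\eps^2\dot\bB$ and $\eps^2[\bB,\bX^{(k)}](1+r(\cN))$. Since $[\bB,\cN]=0$, these commutators are extensive. The factor $1+r(\cN)$ is bounded and commutes with $\cS$. Lemma~\ref{lem:local}(b) gives the bound $C\la\eps^2\cS\ra$.

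The operators $\bG^{(j)}$, $\dot\bG^{(j)}$ and $[\bG^{(j)},\bX^{(k)}]$ are sums of terms $FQ$ and $QF$. The fourth term of $\cL$ is thus covered by \eqref{E3} and the last two types in \eqref{E1}. The operators $\dot\bJ$ and $[\bJ,\bX^{(k)}]$ are sums of products of two tame operators, so the fifth term is covered by \eqref{E1}.

Lastly, $[\cL,\cM]$ is a sum of terms $\bH^{(\pm2)}r(\cN)$, $\eps\bA^{(\pm1)}r(\cN)$ and $N^{-1/2}\bG^{(\pm1)}r(\cN)$. These are covered by \eqref{E1} and \eqref{E2}. Altogether, $\dot e\le Cy$.
\end{proof}

\subsection{Proof of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\sigma$ be as in Lemma~\ref{lem:rem}. We may assume $\sigma\le1$, since the left side of \eqref{upper} is at most two. The projection $\Pi$ onto $\cF^{\le N}$ commutes with $\cL_t$, so
\[
i\partial_t\Pi\chi_t=\cL_t\Pi\chi_t-\Pi\cR_t\chi_t .
\]
This holds in the strong sense in the interaction picture of $\dG(h_t)$. On $\cF^{\le N}$, the operator $\cL_t$ is a bounded perturbation of $\dG(h_t)$ and generates a unitary propagator. Hence
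\[
\|\Psi_t-\Psi_t^\Bog\|=\|\Phi_t-\Pi\chi_t\|\le\|\Psi_0-\Psi_0^\Bog\|+\int_0^t\|\cR_s\chi_s\|\,ds ,
\]
and Lemma~\ref{lem:rem} gives \eqref{upper}.

The norm of $X$ was needed only for \eqref{key}. If merely $\|u_t\|_\infty\le M$, the left side of \eqref{key} is still at most $C\|(\cN+\Lambda)\xi\|^2$, by \eqref{moments}. This gives the variant stated in Remark~\ref{rem:norm}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thermo}]
For $\Psi_0\in H^2$, Lemma~\ref{lem:energy} and Gronwall's lemma give $\la\Nq\ra\le y\le C(E_0+\Lambda/\rho)$. The general case follows by approximation in $H^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The vector $\xi=\bU_t^*\Phi_t$ satisfies $\|\cN^{1/2}\xi\|^2\le C\Lambda/\rho$. If $\|m\|_\op\le1$, then $\bU_t^*\dG(m)\bU_t$ is tame, with constant term $\operatorname{Tr}(m\gamma_t^\Bog)$. By \eqref{pair},
\[
|\operatorname{Tr}m(\gamma_t-\gamma_t^\Bog)|\le C\|\cN^{1/2}\xi\|\,\|(\cN+\Lambda)^{1/2}\xi\|\le C\Lambda\rho^{-1/2}.
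\]
Also $\operatorname{Tr}\gamma_t^\Bog=\|V_t\|_\HS^2\le C\Lambda$, where $U_t,V_t$ are the coefficients of $\bU_t$. This proves (a).

For (b), we have $\bU_t^*\mathcal W(f)\bU_t=\mathcal W(g)$ with $g=U_t^*f-V_t^T\overline f$. The function $Z(s)=\la\xi,\mathcal W(sg)\xi\ra$ satisfies
\[
Z'(s)=-s\|g\|_2^2Z(s)+\la a(g)\xi,\mathcal W(sg)\xi\ra-\la\xi,\mathcal W(sg)a(g)\xi\ra .
\]
Therefore $\delta_t(f)=|Z(1)-e^{-\|g\|_2^2/2}|\le2\|a(g)\xi\|$. Bessel's inequality gives $\sum_j|g_j\ra\la g_j|\le C$ for the functions $g_j$ associated with the $f_j$. Thus $\sum_j\delta_t(f_j)^2\le C\|\cN^{1/2}\xi\|^2$.

In (c), both $\Phi_t$ and $\chi_t$ are invariant under translations in $\ell\mathbb Z^3$. Apply (b) to at least $c\Lambda/L^3$ such translates of $f$ with disjoint supports.
\end{proof}

For the lower bound we show that $\cR_t$ moves the Bogoliubov state towards a fixed three-quasiparticle state at a rate of order $\sigma=\sqrt{\Lambda/\rho}$. The expectation of $\cR_t$ can be larger than $\sigma$, but it only produces a phase.

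\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma=\sqrt{\Lambda/\rho}$, $\chi_t=\bU_t\Omega$ and $\nu_t=\la\chi_t,\cR_t\chi_t\ra\in\R$.

\textbf{Step 1: fluctuations of $\cR_t$.} Let $\eta$ be normalized with at most three particles, and let $\zeta=\bU_t\eta$. We claim that, for large $\rho$,
\begin{equation}\label{var}
\|(\cR_t-\nu_t)\zeta\|\le C\sigma .
\end{equation}
It suffices to prove this with some $\eta$-independent number in place of $\nu_t$. The case $\eta=\Omega$ then shows that this number is within $C\sigma$ of $\nu_t$.

The odd part is covered by Lemma~\ref{lem:rem}. Next, $\bV^*\bB\bV-\bB$ is extensive, $\bB$ is bounded on vectors with at most three particles, and $\Gamma(Y)$ preserves the particle number. By Lemma~\ref{lem:local}(d), $\eps^2\bB$ acts on $\zeta$ as a constant, up to an error $C\sqrt\Lambda/\rho$.

The other even terms have the form $F(\cN)Q$, where $Q$ is tame and $F(n)$ is one of $f_2(n)-1$, $f_2(n-2)-1$, $n/N$ and $(n-1)/N$. Let $\bar n=\la\chi_t,\cN\chi_t\ra$, so that $\bar n\le C\Lambda\le N/4$ for large $\rho$. Then $|F(\bar n)|\le C/\rho$ and $|F(n)-F(\bar n)|\le C|n-\bar n|/N$. With $\bar Q=\la\chi_t,Q\chi_t\ra$, the bounds \eqref{tame} for the conjugates of $Q$ and $\cN$ give
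\[
\|(F(\cN)Q-F(\bar n)\bar Q)\zeta\|\le\frac CN\|(\cN-\bar n)Q\zeta\|+\frac C\rho\|(Q-\bar Q)\zeta\|\le C\frac{\sqrt\Lambda}\rho .
\]
This proves \eqref{var}.

\textbf{Step 2: a three-particle test vector.} Let
\[
g(x,y,z)=u_0(x)u_0(y)u_0(z)\,v(x-y)v(y-z),
\]
and let $g_s$ be its symmetrization. Clearly $\|g_s\|_{H^2}\le C\sqrt\Lambda$. Put $m_I=\int_I|u_0|^2$. Restricting to $x,y,z\in I$ gives $\|g_s\|_2^2\ge c\sum_Im_I^3$. By H\"older's inequality and $\sum_Im_I^{1/2}\le C\Lambda$,
\[
\Lambda=\sum_Im_I\le\Big(\sum_Im_I^{1/2}\Big)^{4/5}\Big(\sum_Im_I^3\Big)^{1/5}\le C\Lambda^{4/5}\|g_s\|_2^{2/5}.
\]
Thus $\|g_s\|_2\ge c\sqrt\Lambda$. From now on $\eta=g_s/\|g_s\|_2$ and $\zeta_t=\bU_t\eta$. We have $\|\eta\|_{H^2}\le C$. Since $|\varphi_t|\le M\Lambda^{-1/2}$, integrating $g_s$ against $\overline{\varphi_t}$ in one variable gives a function of bounded $L^2$-norm. Hence $\|(p_t\otimes1\otimes1)\eta\|\le C\Lambda^{-1/2}$.

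We claim that
\begin{equation}\label{matrix}
\la\zeta_t,\cR_t\chi_t\ra=\sigma\Big(-ic_1t+O\big(t^2+\Lambda^{-1/2}+\rho^{-1}\big)\Big),\qquad c_1=\sqrt{6/\Lambda}\,\|g_s\|_2\ge c .
\end{equation}
By parity, only $\cR^{\rm odd}$ contributes. Its summands map $\chi_t$, once the factors $f_1$ are removed, to vectors with at most three quasiparticles. By \eqref{r} and \eqref{moments}, removing these factors therefore costs $O(\sigma/\rho)$. In $\la\zeta_t,\bG\chi_t\ra$ we may replace $\cN$ by $\cN-\bar n$, since a single field operator does not connect $\chi_t$ to $\zeta_t$. By \eqref{tame}, the contribution of $N^{-1/2}\bG$ is then $O(\sqrt{\Lambda/N})=O(\sigma\Lambda^{-1/2})$.

It remains to consider $\eps\bA$. Let $U'=q_tU_t$ and $V'=q_tV_t$, where $U_t,V_t$ are the coefficients of $\bU_t$. Collecting the terms with three creation operators gives
\[
\la\zeta_t,\bA\chi_t\ra=\sqrt6\,\big\la(U'\otimes U'\otimes1)\eta,G_1\big\ra+\sqrt6\,\big\la(\overline{V'}\otimes U'\otimes1)\eta,G_2\big\ra ,
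\]
where
\[
G_1(x,y,z)=u_t(x)v(x-y)V'(y,z),\qquad G_2(x,y,z)=\overline{u_t(x)}v(x-y)V'(y,z).
\]
By \eqref{UV}, $\|V_t\|_\op+\|U_t-Y(t,0)\|_\op\le Ct$ and $\|V_t\|_\HS\le Ct\sqrt\Lambda$. So the second term is $O(t^2\sqrt\Lambda)$, and
\[
\|(U'\otimes U'\otimes1)\eta-\eta\|\le C(t+\Lambda^{-1/2}).
\]
Differentiating \eqref{UV} and using Lemma~\ref{lem:kernels} shows that $\ddot V_t\in\cK$. Therefore $V_t=-itK_2(0)+O(t^2\sqrt\Lambda)$ in Hilbert--Schmidt norm. The difference $q_tK_2(0)-\widetilde K_2(0)$ has bounded rank and bounded norm, and $\|u_t-u_0\|_\infty\le Ct$. Hence $G_1=-itg+O(t^2\sqrt\Lambda+t)$ in $L^2$. As $\la\eta,g\ra=\|g_s\|_2$, this proves \eqref{matrix}.

Choose $t_0\in(0,T/2]$ small and then $R_0$ large. For $\Lambda,\rho\ge R_0$ we obtain a constant $c_0>0$ such that
\begin{equation}\label{sign}
\operatorname{Re}\big(i\la\zeta_t,\cR_t\chi_t\ra\big)\ge c_0\sigma\qquad\text{for }t_0\le t\le2t_0 .
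\end{equation}

\textbf{Step 3: conclusion.} Let $\Phi_t^\perp=\Phi_t-\la\chi_t,\Phi_t\ra\chi_t$ and $d=\sup_{t\le T}\|\Phi_t^\perp\|$. Define
\[
z_0(t)=e^{i\int_0^t\nu_s ds}\la\chi_t,\Phi_t\ra,\qquad z_1(t)=e^{i\int_0^t\nu_s ds}\la\zeta_t,\Phi_t\ra .
\]
Then $|z_0|\ge1-d$, and $|z_1|\le d$ because $\zeta_t\perp\chi_t$. We have $\partial_t\la\zeta_t,\Phi_t\ra=-i\la\cR_t\zeta_t,\Phi_t\ra$, and likewise for $\chi_t$. Splitting $\Phi_t$ into its two components and using \eqref{var}, we find
\[
|\dot z_0|\le C\sigma d,\qquad\dot z_1=-iz_0\la\zeta_t,\cR_t\chi_t\ra+O(\sigma d),\qquad|\la\zeta_t,\cR_t\chi_t\ra|\le C\sigma .
\]
Let $\tau=\min\{t_0,1/\sigma\}$. On $[t_0,t_0+\tau]$ we have $z_0(t)=z_0(t_0)+O(d)$. Integrating and using \eqref{sign} gives
\[
2d\ge|z_1(t_0+\tau)-z_1(t_0)|\ge\sigma\tau\big(c_0(1-d)-Cd\big).
\]
Since $\sigma\tau\le1$, it follows that
\begin{equation}\label{dlower}
d\ge c\,\sigma\tau\ge c\min\{1,\sigma\}.
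\end{equation}
Finally, $\|(1-\Pi)\chi_t\|\le N^{-1}\|\cN\chi_t\|\le C/\rho$. For every $\vartheta$, therefore,
\[
\|\Psi_t-e^{i\vartheta}\Psi_t^\Bog\|\ge\|\Phi_t-e^{i\vartheta}\chi_t\|-C/\rho\ge\|\Phi_t^\perp\|-C/\rho .
\]
As $\min\{1,\sigma\}\ge\rho^{-1/2}$, the last term is absorbed in \eqref{dlower} after enlarging $R_0$.
\end{proof}

\end{document}
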